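\documentclass[parskip=half]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\mf}{\mathfrak}
\newcommand{\id}{\mathrm{id}}
\newcommand{\SH}{SH^+}
\DeclareMathOperator{\Fix}{Fix}

\title{Recognizing Homogeneous 3-Sasakian Manifolds by Their Contact Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

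\begin{abstract}
\begin{center}\textbf{Abstract}\end{center}
We show that a compact simply connected 3-Sasakian manifold of dimension at least seven with generic leaf $SO(3)$ is homogeneous if and only if its positive symplectic homology in degree one is one-dimensional. In particular, if it is contactomorphic to a homogeneous 3-Sasakian manifold, then the two are isomorphic. Neither symmetry nor regularity is assumed: we prove that regularity is forced by the contact structure, and then apply the recent solution of the LeBrun--Salamon conjecture. We also explain why spheres and real projective spaces need no hypothesis on the leaves, and we characterize minimal nilpotent orbit closures by their links among isolated symplectic singularities of weight one.
\end{abstract}

\tableofcontents

\section{Introduction}

Simply connected homogeneous 3-Sasakian manifolds correspond bijectively to simple complex Lie algebras \cite{BGM,GRS}. By the solution of the LeBrun--Salamon conjecture \cite{OAI,HLW}, they are also the only simply connected compact 3-Sasakian manifolds whose Reeb orbits all have the same length. As soon as shorter orbits are allowed, there are infinitely many inhomogeneous examples in each dimension $4n+3\geq7$, and no classification is in sight.

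One would therefore like to recognize the homogeneous spaces among \emph{all} compact 3-Sasakian manifolds by data that involve neither the metric nor the Reeb flow. We use the contact distribution $\D=\ker\eta_1$ and its positive symplectic homology $\SH_*(M,\D)$ with coefficients in $\Z_2$. The generic leaf of a 3-Sasakian manifold is $Sp(1)$ or $SO(3)$, and it is $SO(3)$ for every homogeneous example except the spheres. Our main result is the following

\begin{theorem}\label{goal}
Let $M$ be a compact simply connected 3-Sasakian manifold of dimension $4n+3\geq7$ with generic leaf $SO(3)$. Then the following statements are equivalent:
\begin{enumerate}
\item[i)] $M$ is homogeneous.
\item[ii)] $(M,\D)$ is contactomorphic to a homogeneous 3-Sasakian manifold.
\item[iii)] $\D$ is the kernel of some Zoll contact form of Maslov index at least $4$.
\item[iv)] $\dim\SH_1(M,\D)=1$.
\end{enumerate}
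If they fail, then $\dim\SH_1(M,\D)\geq2$.
\end{theorem}

The contactomorphism in ii) need not preserve a contact form, and the form in iii) need not be Sasakian. The contact structure even remembers the Lie algebra:

\begin{corollary}\label{rigid}
Let $M$ be a compact 3-Sasakian manifold of dimension $4n+3\geq7$ which is contactomorphic to a homogeneous 3-Sasakian manifold $M_0$. Suppose that $M_0$ is $S^{4n+3}$ or $\R P^{4n+3}$, or that the generic leaf of $M$ is $SO(3)$. Then $M$ and $M_0$ are isomorphic as 3-Sasakian manifolds.
\end{corollary}

The Einstein condition plays no role in our index computation, so there is also an algebraic version:

\begin{corollary}\label{sing}
Let $X$ be a normal affine variety of dimension $2n+2\geq4$ with a $\C^*$-action that contracts it to a point $o$. Assume that $X\setminus\{o\}$ is smooth and carries a symplectic form of weight one. Let $\mf g$ be a simple complex Lie algebra not of type $C$. If the link of $o$ is contactomorphic to the link of the minimal nilpotent orbit closure of $\mf g$, then $X$ is isomorphic to this orbit closure.
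\end{corollary}

These results fall short of a topological characterization. We do not decide whether a 3-Sasakian manifold \emph{diffeomorphic} to a homogeneous one is homogeneous, nor whether an exotic sphere can be 3-Sasakian. For the non-spherical $M_0$, we are also unable to remove the hypothesis on the leaves (see Remark~\ref{limit}).

The article is organized as follows: Section~\ref{fund} fixes notation and Section~\ref{hist} reviews earlier work. The facts that we need from symplectic homology are stated in Section~\ref{floer}. In Section~\ref{index} we compute the indices of the closed Reeb orbits. The central argument is in Section~\ref{hide}, where we show that an exceptional orbit always leaves a trace in degree one and prove Theorem~\ref{goal}. Sections~\ref{sphere} and~\ref{lie} establish Corollary~\ref{rigid}, and Section~\ref{cones} treats singularities.

\section{Fundamentals of 3-Sasakian Geometry}\label{fund}

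All manifolds are connected and $n\geq1$. Proofs of the standard facts below can be found in \cite[Chapters 6, 7, 13]{BG}.

A Riemannian manifold $(M,g)$ is \emph{Sasakian} if its cone $C=\R_{>0}\times M$ with the metric $dr^2+r^2g$ is equipped with a Kähler structure $I$. The \emph{Reeb field} $\xi=I(r\partial_r)$ is a unit Killing field on $M$, and its metric dual $\eta$ is a contact form. We write $\D=\ker\eta$ and denote the flow of $\xi$ by $\phi_t$. This flow acts on $C$ by holomorphic isometries. It fixes $r\partial_r$ and preserves the orthogonal splitting
\begin{equation}\label{split}
TC|_M=\langle r\partial_r,\xi\rangle\oplus\D
\end{equation}
into complex subbundles.

A \emph{3-Sasakian structure} on $M^{4n+3}$ is a hyperkähler structure $(I_1,I_2,I_3)$ on the cone. If $M$ is compact, the three Reeb fields generate a locally free action of $Sp(1)$, whose orbits are called \emph{leaves}. This action permutes the three Sasakian structures, so it suffices to consider the first one, and we drop the index. We have $\phi_{2\pi}=\id$, and $\phi_\pi$ is the action of $-1\in Sp(1)$. The generic leaf is $SO(3)$ if $\phi_\pi=\id$, and it is $Sp(1)$ otherwise.

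\begin{remark}\label{coor}
The element $j\in Sp(1)$ maps $\eta$ to $-\eta$. Composing with it if necessary, we may assume that a contactomorphism to or from a 3-Sasakian manifold preserves coorientations.
\end{remark}

The cone carries an $I_1$-holomorphic symplectic form $\Omega$ with $\mathcal L_{r\partial_r}\Omega=2\Omega$, and hence $\mathcal L_\xi\Omega=2i\Omega$. Our computations use nothing else, which motivates the following

\begin{definition}\label{type}
A compact Sasakian manifold $M^{4n+3}$ is \emph{of symplectic type} if $\phi_{2\pi}=\id$ and its cone carries a holomorphic symplectic form $\Omega$ with $\phi_t^*\Omega=e^{2it}\Omega$. It is \emph{even} if moreover $\phi_\pi=\id$, and \emph{regular} if all Reeb orbits have the same minimal period.
\end{definition}

The form $\Omega^{n+1}$ and the splitting \eqref{split} trivialize $\det_\C\D$. In particular, $c_1(\D)=0$.

\section{History of the Problem}\label{hist}

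The homogeneous 3-Sasakian manifolds were listed by \textsc{Boyer}, \textsc{Galicki} and \textsc{Mann} \cite{BGM}, using the work of \textsc{Wolf} and \textsc{Alekseevskii} on quaternionic Kähler (qK) manifolds. \textsc{Goertsches}, \textsc{Roschig} and \textsc{Stecker} found a direct proof, which also gives uniqueness of the structure:

\begin{theorem}[\cite{BGM,GRS}]\label{list}
Up to isomorphism, there is exactly one simply connected homogeneous 3-Sasakian manifold $G/H$ for each simple complex Lie algebra. These are the spheres $Sp(n+1)/Sp(n)$ and the spaces
\begin{gather*}
\frac{SU(m)}{S(U(m-2)\times U(1))}\ \ (m\geq3)\,,\qquad\frac{SO(k)}{SO(k-4)\times Sp(1)}\ \ (k\geq7)\,,\\
\frac{G_2}{Sp(1)}\,,\quad\frac{F_4}{Sp(3)}\,,\quad\frac{E_6}{SU(6)}\,,\quad\frac{E_7}{Spin(12)}\,,\quad\frac{E_8}{E_7}\,.
\end{gather*}
The only other homogeneous 3-Sasakian manifolds are the real projective spaces. All of these spaces are regular, and only the spheres have leaves $Sp(1)$.
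\end{theorem}

\textsc{LeBrun} and \textsc{Salamon} \cite{LS} conjectured that every compact positive qK manifold is symmetric. In dimension four, where qK means self-dual and Einstein, this is a theorem of \textsc{Hitchin} \cite{Hit} and \textsc{Friedrich} and \textsc{Kurke} \cite{FK}. The general case was settled in 2026; see \cite{Fu} for an exposition and for the earlier partial results.

\begin{theorem}[\cite{OAI}, see also \cite{HLW,Fu}]\label{LS}
Every complex contact Fano manifold of dimension at least three is contact isomorphic to the adjoint variety of a simple Lie algebra. Every compact positive qK manifold is a Wolf space.
\end{theorem}

We will use this in the following well-known form:

\begin{proposition}\label{regular}
A compact simply connected regular 3-Sasakian manifold is homogeneous.
\end{proposition}
\begin{proof}
Every element of $Sp(1)$ is conjugate into the Reeb circle. Regularity therefore means that $Sp(1)$ or $SO(3)$ acts freely. The leaf space is then a compact positive qK manifold, hence a Wolf space, and $M$ is the universal cover of its Konishi bundle. That bundle is homogeneous \cite[Section 11]{GRS}, and so is its universal cover.
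\end{proof}

Theorem~\ref{LS} says nothing about manifolds with exceptional Reeb orbits, and our task is to exclude such orbits by contact topology. The closest earlier work is due to \textsc{McLean} \cite{McL}, who related the lowest Reeb index on the link of an isolated singularity to its minimal discrepancy. He deduced that a normal isolated threefold singularity with standard contact link is smooth. \textsc{Li} and \textsc{Zhou} \cite{LZ} developed this relation for Fano cones through the twisted sectors of the quotient orbifold. Our treatment of spheres in Section~\ref{sphere} is an instance of these ideas. Distinguishing Sasakian contact structures by a Morse--Bott spectral sequence is likewise an established method, see \cite{KvK,BMvK}.

In the situation of Theorem~\ref{goal}, the lowest index is useless, since it turns out to equal $1$ for every $M$. What we add is that the holomorphic symplectic form forces \emph{each} simple Reeb orbit to have this index. The \emph{dimension} of the lowest group then detects the exceptional orbits.

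\section{Symplectic Homology Preliminaries}\label{floer}

Let $(M^{2d-1},\D)$ be a closed, simply connected, cooriented contact manifold with $c_1(\D)=0$. Then $\det_\C\D$ has a unique homotopy class of trivializations, and all indices refer to it.

For a closed Reeb orbit, possibly degenerate or multiply covered, $\mu$ denotes the lower semicontinuous extension of the Conley--Zehnder index. We need its value on a path in $U(k)$ that starts at the identity. Write the eigenvalues of the endpoint as $e^{i\theta_1},\dots,e^{i\theta_k}$, where the real numbers $\theta_j$ are chosen so that $\sum\theta_j$ is the total change of the argument of the determinant. Then
\begin{equation}\label{unitary}
\mu=\sum_{j=1}^k\Big(2\Big\lceil\frac{\theta_j}{2\pi}\Big\rceil-1\Big)\,.
\end{equation}
Indeed, the path is homotopic with fixed endpoints to a sum of rotations by the angles $\theta_j$, and $\mu$ is additive.

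\begin{definition}
A contact form is \emph{Besse} if its Reeb flow $\phi_t$ is periodic, and \emph{Zoll} if in addition all orbits have the same minimal period. For a Besse form, a \emph{family of period $T>0$} is a connected component $N$ of $\Fix(\phi_T)$. It is a closed submanifold, and all its orbits, traversed for time $T$, have the same index $\mu(N)$. We call a Besse form \emph{admissible} if $\mu(N)+d-3>1$ for all families.
\end{definition}

Over the minimal common period $T_0$, the linearized flow is a loop whose determinant winds $w$ times, say. The number $2w$ is the \emph{Maslov index} of the form. The family $M$ of period $\ell T_0$ has index
\begin{equation}\label{principal}
2w\ell-(d-1)\,.
\end{equation}
Thus an admissible form has $w\geq2$, and a Zoll form is admissible exactly if $w\geq2$.

The manifolds we consider need not have symplectic fillings. We use the version of symplectic homology that is defined in the symplectization.

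\begin{theorem}\label{SH}
\begin{enumerate}
\item[a)] \textup{(\cite[Section 9.5]{CO}, following \cite[Section 4.1.2]{BO})} Suppose that $\D$ has a nondegenerate contact form all of whose closed Reeb orbits satisfy $\mu+d-3>1$. Then the graded $\Z_2$-vector space $\SH_*(M,\D)$ is defined and depends only on the contact manifold $(M,\D)$.
\item[b)] \textup{(\cite[Section 5]{KvK}, \cite{Ueb})} An admissible Besse form for $\D$ gives a spectral sequence converging to $\SH_*(M,\D)$. Its first page in total degree $k$ is
\[ \bigoplus_{T>0}\ \bigoplus_{N\text{ of period }T}H_{k-\mu(N)}(N;\Z_2)\,. \]
All differentials, from this page on, lower the degree by one and strictly lower the period.
\end{enumerate}
\end{theorem}

The sequence in b) is that of the action filtration, and its first page is the local Floer homology of the Morse--Bott families. Neither ingredient involves a filling, and no orientations are needed over $\Z_2$. For completeness, we check that the hypotheses of the two parts fit together.

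\begin{lemma}
If $\D$ has an admissible Besse form $\alpha$, then it has a form as in Theorem~\ref{SH}\,a).
\end{lemma}
\begin{proof}
Fix a compatible complex structure on $\D$ and a trivialization of $\det_\C\D$. For a segment of a Reeb orbit, let $\Theta$ be the change of the argument of the determinant of the unitary part of the linearized flow. It is a standard fact that $\Theta$ is additive under concatenation up to an error $c$ depending only on $d$, and that $|\mu-\Theta/\pi|$ is uniformly bounded on closed orbits.

Since $w>0$, there is a multiple $t_0$ of $T_0$ such that $\Theta>c+2$ on every $\alpha$-segment of length $t_0$. Let $\alpha_\nu\to\alpha$ smoothly, with $\alpha_\nu$ nondegenerate. For large $\nu$, we have $\Theta>c+1$ on every $\alpha_\nu$-segment of length $t_0$. Hence the index of a closed $\alpha_\nu$-orbit grows at least linearly with its period, uniformly in $\nu$.

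Suppose that infinitely many $\alpha_\nu$ had an orbit with $\mu+d-3\leq1$. These orbits would have bounded periods, so a subsequence would converge to a closed orbit of $\alpha$. By lower semicontinuity, the limit would satisfy $\mu+d-3\leq1$, a contradiction.
\end{proof}

\begin{lemma}\label{lowest}
Consider an admissible Besse form for which the indices of all families have the same parity, and let $\mu_0$ be the smallest index.
\begin{enumerate}
\item[a)] $\SH_k=0$ for $k<\mu_0$, and $\SH_{\mu_0}\neq0$.
\item[b)] Call a family $N$ of index $\mu_0$ \emph{protected} if every family $N'$ of index $\mu_0$ and strictly larger period has $H_1(N';\Z_2)=0$. Then $\dim\SH_{\mu_0}$ is at least the number of protected families and at most the number of all families of index $\mu_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first page vanishes in degrees below $\mu_0$. In degree $\mu_0$, it consists of the groups $H_0(N;\Z_2)$ with $\mu(N)=\mu_0$. This gives the upper bound and shows that no differential leaves this degree.

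By the parity assumption, the first page in degree $\mu_0+1$ consists of the groups $H_1(N';\Z_2)$ with $\mu(N')=\mu_0$. A differential arriving at period $T$ starts at a strictly larger period. If the families of period $T$ and index $\mu_0$ are protected, all possible sources vanish, so their point classes survive and remain independent. This proves b).

The index tends to infinity with the period, so only finitely many families have index $\mu_0$. Those of the largest period are protected, which proves a).
\end{proof}

\section{Computing the Indices of the Reeb Orbits}\label{index}

In this section, $M^{4n+3}$ is a simply connected Sasakian manifold of symplectic type, so that $d=2n+2$. Let $N$ be a family of period $T$, choose $p\in N$ and consider the unitary map $A=(d\phi_T)_p$ of the complex vector space $T_pC$.

\begin{lemma}\label{pairs}
There are angles $\beta_0,\dots,\beta_n\in[0,\pi]$ such that the eigenvalues of $A$, with multiplicities, are
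\[ e^{i(T+\beta_j)}\,,\quad e^{i(T-\beta_j)}\qquad(j=0,\dots,n)\,. \]
If $T\leq\pi$, then one of the $\beta_j$ equals $T$.
\end{lemma}
\begin{proof}
We have $A^*\Omega_p=e^{2iT}\Omega_p$, so $e^{-iT}A$ belongs to $Sp(2n+2,\C)$. Its eigenvalues therefore come in $n+1$ mutually inverse pairs, and they have modulus one. Since $A$ fixes $r\partial_r$, one of the pairs is $e^{\pm iT}$.
\end{proof}

\begin{proposition}\label{formula}
The index of $N$ is odd and is given by
\begin{equation}\label{mu}
\mu(N)=1+2\sum_{j=0}^n\Big(\Big\lceil\frac{T+\beta_j}{2\pi}\Big\rceil+\Big\lceil\frac{T-\beta_j}{2\pi}\Big\rceil-1\Big)\,.
\end{equation}
In particular:
\begin{enumerate}
\item[a)] If $T\leq\pi$, then $\mu(N)=1+2\,\#\{j\mid\beta_j<T\}\leq2n+1$.
\item[b)] If $T>\pi$, then $\mu(N)\geq2n+3$.
\item[c)] The form $\eta$ is an admissible Besse form.
\end{enumerate}
\end{proposition}
\begin{proof}
Along the closed orbit, choose a unitary frame of $TC$ whose first vector is $r\partial_r$ and on which $\Omega^{n+1}$ is real and positive. Its remaining vectors trivialize $\D$ in the homotopy class that we use for indices. In this frame, the linearized flow on $TC$ is a unitary path. It is the sum of the constant path on the first line and the linearized flow on $\D$.

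Since $\phi_t^*\Omega^{n+1}=e^{(2n+2)it}\Omega^{n+1}$, the argument of its determinant changes by $(2n+2)T$ in total. This is exactly the sum of the $2n+2$ numbers $T\pm\beta_j$, so we may use them as the angles in \eqref{unitary}. The constant summand has index $-1$. Subtracting it gives \eqref{mu}.

If $T\leq\pi$, then $T+\beta_j\in(0,2\pi]$ and $T-\beta_j\in(-\pi,\pi]$. The $j$-th summand in \eqref{mu} is thus $1$ if $\beta_j<T$ and $0$ otherwise. By Lemma~\ref{pairs}, it is $0$ at least once, which proves a). If $T>\pi$, both ceilings are at least $1$, so each of the $n+1$ summands is at least $1$. This proves b). In either case, $\mu(N)+d-3\geq2n>1$.
\end{proof}

\section{Why Exceptional Orbits Cannot Hide}\label{hide}

We now assume that $M$ is simply connected, of symplectic type and even. The minimal period of each Reeb orbit is then $\pi/r$ for some integer $r\geq1$. We call the orbit \emph{exceptional} if $r\geq2$. On an arbitrary Sasakian manifold, the indices of short orbits depend on the isotropy weights. Here the weights drop out:

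\begin{proposition}\label{one}
For every integer $r\geq1$, each family of period $\pi/r$ has index $1$.
\end{proposition}
\begin{proof}
Let $T=\pi/r$. Then $A^r=(d\phi_\pi)_p=\id$, so $r(T+\beta_j)\in2\pi\Z$ for all $j$. In other words, $T+\beta_j$ is an even multiple of $T$, and $\beta_j$ is an odd multiple of $T$. As $\beta_j\geq0$, it follows that $\beta_j\geq T$. Now apply Proposition~\ref{formula}\,a).
\end{proof}

\begin{theorem}\label{main}
Let $M$ be a simply connected even Sasakian manifold of symplectic type. Then $\SH_k(M,\D)=0$ for $k\leq0$. If there are no exceptional orbits, then $\dim\SH_1(M,\D)=1$. Otherwise, $\dim\SH_1(M,\D)\geq2$.
\end{theorem}
\begin{proof}
By Proposition~\ref{formula}, all indices are odd and positive. By Proposition~\ref{one}, the family $M$ of period $\pi$ has index $1$. Hence Lemma~\ref{lowest} applies with $\mu_0=1$ and gives the vanishing statement.

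By Proposition~\ref{formula}\,b), no family of period larger than $\pi$ has index $1$, so the family $M$ of period $\pi$ is protected. If there are no exceptional orbits, it is the only family of index $1$, and $\dim\SH_1=1$.

Suppose that there is an exceptional orbit. By Proposition~\ref{one}, it belongs to a family of index $1$ and period less than $\pi$. Among the finitely many families with these two properties, choose one of the largest period and call it $N$. The only family of index $1$ whose period exceeds that of $N$ is $M$ itself, with period $\pi$. Since $H_1(M;\Z_2)=0$, the family $N$ is protected too. Lemma~\ref{lowest}\,b) now gives $\dim\SH_1\geq2$.
\end{proof}

No information on the topology of the exceptional families is needed. They may cancel each other in the spectral sequence, but the longest one of index $1$ could only be cancelled by a class in $H_1(M;\Z_2)$.

\begin{proof}[Proof of Theorem~\ref{goal}]
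The implication i) $\Rightarrow$ ii) is trivial.

ii) $\Rightarrow$ iii): The contact form of a homogeneous 3-Sasakian manifold is Zoll with period $T_0=\pi$ or $2\pi$. By the proof of Proposition~\ref{formula}, its Maslov index is $(2n+2)T_0/\pi\geq4$. We pull this form back to $M$, using Remark~\ref{coor}.

iii) $\Rightarrow$ iv): The Zoll form is admissible. Its families are copies of $M$, and by \eqref{principal} their indices are distinct and of the same parity. By Lemma~\ref{lowest}, the lowest non-zero group $\SH_k(M,\D)$ is one-dimensional. By Theorem~\ref{main}, the lowest non-zero group is the one in degree $k=1$.

iv) $\Rightarrow$ i): By Theorem~\ref{main}, all Reeb orbits have minimal period $\pi$. Thus $M$ is regular, and Proposition~\ref{regular} shows that it is homogeneous.

The final assertion is contained in Theorem~\ref{main}.
\end{proof}

\begin{example}
Consider the 3-Sasakian reduction $M$ of $S^{4n+7}$ by the circle with weights $(3,1,\dots,1)$ \cite{BGM}. It is simply connected. In complex coordinates, it is the quotient of the set of unit vectors $(z,w)\in\C^{n+2}\times\C^{n+2}$ with
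\[ \sum_jp_jz_jw_j=0\,,\qquad\sum_jp_j\big(|z_j|^2-|w_j|^2\big)=0 \]
by the action $u\cdot(z_j,w_j)=(u^{p_j}z_j,u^{-p_j}w_j)$, where $p_0=3$ and $p_j=1$ for $j\geq1$. The Reeb flow is multiplication by $e^{it}$. All weights are odd, so $\phi_\pi=\id$.

If $z_j$ and $w_k$ are both non-zero for some $j,k\geq1$, the orbit is not exceptional. The two equations then leave the sets $\{w_0=z_1=\dots=z_{n+1}=0\}$ and $\{z_0=w_1=\dots=w_{n+1}=0\}$. Each of them gives a lens space $S^{2n+1}/\Z_3$, on which the orbits have minimal period $\pi/2$. There are thus three families of index $1$, and none has first homology over $\Z_2$. Hence $\dim\SH_1(M,\D)=3$.
\end{example}

\begin{remark}\label{limit}
If the generic leaf is $Sp(1)$, the family $M$ first occurs with period $2\pi$ and index $2n+3$. The group $\SH_1$ is then generated by shorter orbits alone. Our argument does not exclude that it is one-dimensional, and this is why Theorem~\ref{goal} needs its hypothesis on the leaves.
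\end{remark}

\section{Why Spheres Need No Hypothesis on the Leaves}\label{sphere}

For spheres, the degree of the lowest group already suffices.

\begin{proposition}\label{round}
A compact simply connected 3-Sasakian manifold $M^{4n+3}$ is isomorphic to the round sphere if and only if $\SH_k(M,\D)=0$ for all $k\leq2n+1$.
\end{proposition}
\begin{proof}
By Proposition~\ref{formula} and Lemma~\ref{lowest}\,a), these groups vanish exactly if there is no closed Reeb orbit of period at most $\pi$. The minimal periods are of the form $2\pi/k$, so this means that all of them equal $2\pi$. This is the case for the round sphere. Conversely, it implies that $M$ is regular with leaves $Sp(1)$. By Proposition~\ref{regular} and Theorem~\ref{list}, $M$ is then the round sphere.
\end{proof}

\begin{corollary}\label{rp}
A compact 3-Sasakian manifold which is contactomorphic to the standard $S^{4n+3}$ or $\R P^{4n+3}$ is isomorphic to it.
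\end{corollary}
\begin{proof}
The universal cover is contactomorphic to the standard sphere and hence round by Proposition~\ref{round}. In the second case, the non-trivial deck transformation is an involution in $Sp(n+1)$ without fixed points on the sphere, so it is $-\id$.
\end{proof}

\section{Determining the Lie Algebra}\label{lie}

It remains to tell the homogeneous spaces apart, and ordinary homotopy groups are enough for this.

\begin{lemma}\label{apart}
Two spaces from the displayed list in Theorem~\ref{list} which are diffeomorphic belong to the same Lie algebra.
\end{lemma}
\begin{proof}
Write the space as $G/H$ with $G$ simply connected. The groups $\pi_2(G)$ and $\pi_4(G)$ are finite and $\pi_3(G)=\Z$. By the homotopy sequence, $\pi_2(G/H)$ is infinite exactly if $\mf h$ has a non-trivial center. This happens only for $G=SU(m)$.

In the other cases,
\[ \pi_4(G/H)\otimes\Q=\ker\big(\pi_3(H)\otimes\Q\to\pi_3(G)\otimes\Q\big)\,. \]
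For $G=Spin(k)$, the algebra $\mf h$ has at least two simple factors, so the kernel is non-zero. For the exceptional groups, $\mf h$ is simple with positive Dynkin index, so the kernel is zero.

Within each of the three classes, the dimension determines the space. It is $4m-5$ for $SU(m)$, it is $4k-13$ for $Spin(k)$, and it takes the values $11,31,43,67,115$ in the exceptional cases.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{rigid}]
If $M_0$ is a sphere or a real projective space, we apply Corollary~\ref{rp}. Otherwise $M_0$, and hence $M$, is simply connected. By Theorem~\ref{goal}, $M$ is homogeneous. It is not a sphere, because its leaves are $SO(3)$. Lemma~\ref{apart} shows that $M$ and $M_0$ belong to the same Lie algebra, and they are isomorphic by Theorem~\ref{list}.
\end{proof}

\section{Deriving the Characterization of Minimal Nilpotent Orbits}\label{cones}

Isolated symplectic singularities were introduced by \textsc{Beauville} \cite{Bea}, who characterized the minimal nilpotent orbit closures among them by smoothness of the projective tangent cone. By work of \textsc{Odaka} \cite{Oda}, every symplectic singularity is the vertex of a hyperkähler cone, so the subject is closely tied to 3-Sasakian geometry. We do not need this metric, and the $\C^*$-action in Corollary~\ref{sing} is not required to be the one it induces.

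Let $X$ be as in Corollary~\ref{sing}. Embed it equivariantly into some $\C^k$ with positive weights and let $M=X\cap S^{2k-1}$. The complex tangencies of $M$ form the contact structure of the link. Let $\phi_t$ be the action of $e^{2it}\in\C^*$. The weighted Sasakian structure of the sphere with Reeb flow $\phi_t$ restricts to a Sasakian structure on $M$, which has this contact structure and whose cone is $X\setminus\{o\}$ \cite[Chapters 7, 9]{BG}. The symplectic form has weight one, so $\phi_t^*\Omega=e^{2it}\Omega$. Thus $M$ is even and of symplectic type.

\begin{proof}[Proof of Corollary~\ref{sing}]
The minimal nilpotent orbit closure of $\mf g$ satisfies the hypotheses on $X$, with a free $\C^*$-action away from the origin. Its link is the homogeneous space associated with $\mf g$, which is simply connected since $\mf g$ is not of type $C$. By Theorem~\ref{main}, its group $\SH_1$ is one-dimensional. Complex conjugation with respect to a split real form reverses the coorientation of this link, so we may assume that the given contactomorphism preserves coorientations. Hence $M$ is simply connected with $\dim\SH_1(M,\D)=1$.

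By Theorem~\ref{main} again, $M$ has no exceptional orbits, which means that $\C^*$ acts freely on $X\setminus\{o\}$. The quotient $Z$ is a projective manifold with an ample line bundle $L$, and normality of $X$ gives
\[ X=\operatorname{Spec}\bigoplus_{k\geq0}H^0(Z,L^k)\,. \]
The contraction of $\Omega$ with the Euler field is an $L$-valued contact form on $Z$. In particular, $-K_Z=(n+1)L$ is ample. By Theorem~\ref{LS}, $(Z,L)$ is the adjoint variety of a simple Lie algebra $\mf g'$ with its contact line bundle. Adjoint varieties are projectively normal, so $X$ is the minimal nilpotent orbit closure of $\mf g'$.

The link of $X$ is simply connected, so $\mf g'$ is not of type $C$. Lemma~\ref{apart} now gives $\mf g'\cong\mf g$.
\end{proof}

\end{document}
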